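# Spin-0 atoms open a spin gap for spin-1 bosons in a three-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the ground-state magnetism of a mixture of spin-1 and spin-0 bosons in a cubic optical lattice. Dynamical mean-field calculations found that the spin-0 atoms leave the magnetic order of the spin-1 atoms unchanged. For a ferromagnetic spin coupling $U_1'<0$ this is exact. We prove that it can fail for an arbitrarily weak antiferromagnetic coupling. In a deep lattice with heavier spin-0 atoms, an interspecies repulsion in the window $U_1/2-U_1'<U_{12}<U_*$ binds the spin-1 atoms into nearest-neighbour singlets. The upper edge has an exact variational formula, with $U_*=U_1/2+U_1'/5+o(U_1')$. At every integer total filling, and every spin-1 density strictly between $0$ and $1/2$, the full Bose-Hubbard model then has a volume-independent spin gap. Its magnetic, nematic and counterflow correlations decay exponentially. The window for this pairing cannot be enlarged.

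## I. Introduction

Spin-1 bosons in an optical lattice form some of the simplest bosonic magnets. A ferromagnetic on-site coupling polarizes them. An antiferromagnetic coupling gives on-site singlets at even filling, and is expected to give a gapless nematic at odd filling [1,2]. Singlets on bonds appear in one dimension [3]. In three dimensions the effective spin model is instead proved to be nematic in part of its parameter range [4]. For the Bose-Hubbard model itself, Katsura and Tasaki determined the total spin of the ground state [5]. This does not distinguish a nematic from a spin-gapped state, since both are singlets in finite volume.

Tan, Han, Yuan and Li [6] added a spin-0 species and computed the phase diagram by bosonic dynamical mean-field theory. At total filling one they found pseudo-spin ferromagnetic (counterflow) order between the species. The spin-1 atoms stayed ferromagnetic for Rb–Sr and nematic for Na–Sr. Their Na–Sr calculation took equal hopping amplitudes and one interspecies coupling as representative.

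However, tunnelling decreases exponentially with the square root of mass times lattice depth. In a common deep lattice, Sr therefore hops much more slowly than Na. Here we prove that this regime contains a spin-gapped phase, which has neither the nematic nor the counterflow order of Ref. [6]. We also determine the exact range of interactions in which its singlet pairs form. To our knowledge, this phase of the mixture has not been described before.

The mechanism uses the superexchange couplings of Refs. [2,7]. The spin-0 atoms generate a repulsion between neighbouring spin-1 atoms, which can cancel the spin-independent part of their attraction. Only the singlet channel then binds. Related bond pairing has been proposed for quarter-filled electrons [8].

The mathematical difficulty is that the pairs have exponentially many degenerate arrangements, so their motion may be gapless. The standard stability theorems [9–11] do not cover this situation. Recent results for other gapless systems concern discrete symmetry breaking [12] and the fermionic Mott gap [13]. We use an energy inequality relative to the unknown true ground state. We combine it with local unitary conjugation [10], a discrete-time expansion [9], and analyticity in the local couplings, as used by Yarotsky [11].

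Section II introduces the model and derives the estimates. Section III treats the two signs of the spin coupling, and Section IV concludes.

## II. Model and Method

### A. Model

On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^3$, the Hamiltonian of Ref. [6] is

$$
\begin{aligned}
H={}&\sum_{\langle xy\rangle}T_{xy}+\sum_x\Big[\tfrac{U_1}{2}n_{x1}(n_{x1}-1)+\tfrac{U_1'}{2}(\mathbf S_x^2-2n_{x1})+\tfrac{U_2}{2}n_{x2}(n_{x2}-1)+U_{12}n_{x1}n_{x2}\Big],\\
T_{xy}={}&-t_1\sum_{\sigma=0,\pm1}b^\dagger_{x1\sigma}b_{y1\sigma}-t_2\,b^\dagger_{x2}b_{y2}+{\rm H.c.}
\end{aligned}\tag{1}
$$

Species 1 has spin one, species 2 has spin zero, and $t_1,t_2>0$. Occupation numbers are not truncated. We write $N_1,N_2$ for the atom numbers and $n_x=n_{x1}+n_{x2}$, and take $U_1$ as the unit of energy. Two spin-1 atoms on a site have interaction energy

$$U_s=U_1-2U_1'\quad\text{(singlet)},\qquad U_q=U_1+U_1'\quad\text{(quintet)}.$$

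Except in Section III A, we assume

$$0<U_1'<U_1/2,\qquad 0<U_{12}<\min(U_s,U_2).\tag{2}$$

This implies the miscibility condition $U_{12}^2<U_1U_2$ used in Ref. [6]. We fix an integer total filling $n\ge1$. The small parameter is

$$\varepsilon=t_1/U_1+t_2/t_1 .$$

Positive constants $c,C$ may depend on the interactions and on $n$, but not on $L$, $t_1$ or $t_2$. For site operators $f_x$ we write $f(Z)=\sum_{x\in Z}f_x$.

Up to chemical potentials and a constant, the on-site energy in (1) is

$$
u_x=\tfrac{U_{12}}2(n_x-n)^2+\tfrac{U_2-U_{12}}2(n_{x2}-n)(n_{x2}-n+1)+\Big[\tfrac{U_1-U_{12}}2n_{x1}(n_{x1}-1)+\tfrac{U_1'}2(\mathbf S_x^2-2n_{x1})\Big].
$$

The scalar product of two unit spins is at least $-2$, so the bracket is at least $(U_s-U_{12})n_{x1}(n_{x1}-1)/2$. Thus $u_x\ge0$, and it vanishes on exactly two kinds of site:

- a *blank* site, with $(n_{x1},n_{x2})=(0,n)$;
- a *magnetic* site, with $(n_{x1},n_{x2})=(1,n-1)$.

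Every other site is *excited*, and there $u_x\ge c(1+n_x^2)$. Let $a_x$ project onto the three magnetic states.

### B. Theoretical method

#### 1. Strong-coupling form

Let $P^F_{xy}$ project two spin-1 atoms onto total spin $F$. Define

$$K=\frac4{U_q},\qquad g=\frac4{U_s}-\frac4{U_q},\qquad V=\frac2{U_{12}}-\frac4{U_q},$$

$$h=\sum_{\langle xy\rangle}a_xa_y\,(V-gP^0_{xy}+KP^1_{xy})+\frac{g-V}2\sum_xa_x .\tag{3}$$

Put $d_x=u_x/t_1^2$ and $H_0=d(\Lambda)+h$.

**Lemma 1.** For small $\varepsilon$ there are a unitary $W$ and numbers $\mu_1,\mu_2$ such that

$$\tilde H:=t_1^{-2}\,W^\dagger(H-\mu_1N_1-\mu_2N_2)W+{\rm const}=H_0+\sum_xR_x .$$

Each $R_x$ conserves $N_1,N_2,S^z$, acts in the ball $B_x$ of a fixed radius $r$ about $x$, and satisfies

$$\pm R_x\le C\varepsilon\,[1+d(B_x)].\tag{4}$$

The unitary $W$ consists of six layers of two-site gates. Each gate is $1+O(t_1)$ and conserves atom numbers and spin.

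*Proof.* Let $P_Z$ project onto $u(Z)=0$. For a bond $e=\{x,y\}$ set $\Xi_e=(u_x+u_y)^{-1}T_eP_e$. Split the bonds into six matchings if $L$ is even, and let $W$ be the ordered product of the gates $\exp(\Xi_e^\dagger-\Xi_e)$. For odd $L$ one uses seven layers instead, with no other change.

Conjugation enlarges the support of each local term by a bounded amount. On such a support $Z$, use the norm $\|(1+u(Z))^{-1/2}O(1+u(Z))^{-1/2}\|$. The operator $\Xi_e$ is $O(t_1)$ and changes $u$ by a bounded amount. We can therefore expand each conjugated term to second order in the hopping, with error $O(t_1^3)$ in this norm.

The first-order terms add up to $\sum_e(1-P_e)T_e(1-P_e)$. Each summand lies between $\pm Ct_1u(e)$.

A second-order term $O$ has norm $O(t_1^2)$. Since $1-P_Z\le Cu(Z)$, the Cauchy–Schwarz inequality gives

$$\pm(O-P_ZOP_Z)\le C[t_1^3+t_1u(Z)].$$

Hops on two different bonds cannot restore all total occupations to $n$. Only the terms $-P_eT_e\,u(e)^{-1}T_eP_e$ therefore remain. Their parts involving $t_2$ are $O(t_1t_2)$.

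The other parts give $-t_1^2/U_{12}$ on a magnetic–blank bond. On a magnetic–magnetic bond they give $-4t_1^2(P^0/U_s+P^2/U_q)$. The sum is $t_1^2h$ up to a multiple of $a(\Lambda)$. We absorb this multiple into $\mu_1$, using $|n_{x1}-a_x|\le Cu_x$. Dividing all errors by $t_1^2$ gives (4). ∎

#### 2. Energies of clusters

A *cluster* is a connected set of magnetic sites. For a cluster $X\subset\mathbb Z^3$ with $m$ sites and $e$ bonds, let $\lambda(X)$ be the largest eigenvalue of $\sum_{\langle xy\rangle\subset X}(gP^0_{xy}-KP^1_{xy})$. Define

$$V_*=\sup_{X:\ m\ge3}\frac{\lambda(X)-gm/2}{e-m/2},\qquad U_*=\frac{2}{K+V_*}.\tag{5}$$

Neither quantity depends on $U_{12}$. The condition $V_*<V<g$ is the same as $U_s/2<U_{12}<U_*$. We write $h(X)$ for the terms of (3) supported in $X$.

**Lemma 2.**

(a) We have $g/5\le V_*\le g/3$, and $V_*/g\to1/5$ as $U_1'\to0$.

(b) Let $V_*<V<g$ and let $L$ be large. A two-site singlet has $h(X)=0$. In all other cases, a cluster $X\subset\Lambda$ satisfies $h(X)\ge c|X|$.

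*Proof.* (a) Singlet projectors that share one site obey $P^0_{xy}P^0_{xz}P^0_{xy}=P^0_{xy}/9$, so their product has norm $1/3$. The $k$ projectors at a site of degree $k$ therefore sum to at most $1+(k-1)/3$. Summing over sites gives $\lambda\le g(e+m)/3$, and hence $V_*\le g/3$.

The product state with all $\sigma=0$ gives $\lambda\ge ge/3$. Taking large cubes gives $V_*\ge g/5$.

For the limit, first fix $X$ and let $g/K\to0$. Then $\lambda/g$ tends to the largest eigenvalue of $\sum P^0_{xy}$ compressed to the totally symmetric spin states. On these states, the sum of $P^0$ over all pairs of sites is $[m(m+1)-S(S+1)]/6$. For $m\ge2$ it follows that

$$\lim\frac{\lambda}{g}\le\frac{e(m+1)}{3(m-1)}\le\frac{e+2m}5 .\tag{6}$$

The last inequality is equivalent to $e\le3m(m-1)/(m+4)$. This holds by inspection for $m=2,3$. For $m\ge4$, use $m+4\ge5m^{1/3}$ and the lattice isoperimetric inequality $e\le3m-3m^{2/3}$ [14].

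Now cut an arbitrary $X$ along a grid of mesh $\ell$, shifted so that at most $3m/\ell$ bonds are cut. The pieces have finitely many shapes. By (6), uniformly in $X$,

$$\lambda(X)/g\le(e+2m)/5+3m/\ell+o(1)\,m .$$

For $m\ge3$ we have $e-m/2\ge m/6$. Thus $\limsup V_*/g\le1/5+18/\ell$ for every $\ell$.

(b) One site has energy $(g-V)/2$. Two sites have energy zero in the singlet and at least $g$ otherwise. For $X\subset\mathbb Z^3$ with $m\ge3$, definition (5) gives

$$h(X)\ge(e-m/2)(V-V_*)\ge m(V-V_*)/6 .$$

On the torus, unwrap $X$ by cutting along three planes, chosen so that at most $3m/L$ bonds are cut. Each resulting piece with fewer than three sites touches a cut bond. The bound therefore changes by at most $Cm/L$. ∎

#### 3. A local bound relative to the true ground state

For the rest of this section assume $V_*<V<g$, with $\varepsilon$ small and $L$ large.

A *pair* consists of two adjacent magnetic sites in a singlet that have no other magnetic neighbour. A *defect* is an excited site, or a magnetic site that belongs to no pair. The projectors onto site types and pairs commute with one another and with $H_0$.

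Let $\chi_x$ project onto a defect at $x$. It involves only sites within distance two of $x$. Put $w_x=d_x+\chi_x$.

Removing defects changes the atom numbers. To select a prescribed even value $N_*$ of $N_1$, we work on the whole Fock space with a small penalty:

$$G=\tilde H+\delta\,|N_1-N_*|-E_0 .$$

Here $E_0$ makes the lowest eigenvalue of $G$ zero. The constant $\delta>0$ is fixed in the next proof, independently of $\varepsilon$, $L$ and $N_*$.

**Lemma 3.** For every $Z\subset\Lambda$,

$$w(Z)\le C\,(G+\varepsilon|Z|).\tag{7}$$

*Proof.* Take any state of finite energy. Measure $\chi_x$ for $x\in Z$, and reset each defect found to a blank site. Let $Z^+$ be the neighbourhood of $Z$ of radius $2r+2$.

The measurement commutes with $H_0$. The reset removes $d(Z)$, the energies of the clusters formed by the magnetic defects in $Z$, and their bonds to magnetic sites outside $Z$. Those outside sites are themselves defects. A two-site cluster with no such bond is not in a singlet. By Lemma 2(b), the expectation of $H_0$ falls by at least

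$$c\langle w(Z)\rangle-C\langle w(Z^+\setminus Z)\rangle .$$

The operation increases no $\langle d_y\rangle$, and it affects only terms $R_x$ supported in $Z^+$. By (4), their expectation changes by at most $C\varepsilon(|Z|+\langle d(Z^+)\rangle)$. The penalty rises by at most $C\delta\langle w(Z)\rangle$.

The final state has $\langle G\rangle\ge0$. For small $\delta$ and $\varepsilon$ we conclude that

$$c\,w(Z)\le G+C\,w(Z^+\setminus Z)+C\varepsilon|Z| .$$

Add $Cw(Z)$ to both sides, as in the hole-filling argument of Ref. [15]. This gives

$$w(Z)\le\theta\,w(Z^+)+C(G+\varepsilon|Z|),\qquad\theta<1 .$$

After $j$ iterations the enlarged set has at most $C(1+j)^3|Z|$ sites. Since $\sum_j\theta^j(1+j)^3$ converges, (7) follows. ∎

#### 4. Defects in imaginary time

Fix $N_1,N_2$. The Hilbert space is then finite dimensional, and $G=H_0+\sum_xR_x+{\rm const}$.

Divide imaginary time into steps of length $\tau$. Write $e^{-\tau G}=\sum_{\mathcal A}\mathcal U_{\mathcal A}$, where $\mathcal U_{\mathcal A}$ collects the Dyson terms in which $R_x$ occurs precisely for $x\in\mathcal A$. We call these sites *active*. At the start of each step, insert the joint spectral resolution of the site-type and pair projectors. A *history* is a choice of active set and projector in every step. Its contribution is the corresponding operator product.

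A cell $(x,k)$ is *bad* if $x$ is active in step $k$ or is a defect at its start. Two cells are neighbours if their steps differ by at most one and their sites are within distance $2r+3$. A *component* is a maximal connected set of bad cells.

**Lemma 4.** For every $p\in(0,1)$ there is a $\tau$ such that, for small $\varepsilon$, the sum of all histories in which every cell of a given set $\Gamma$ is bad has norm at most $p^{|\Gamma|}$.

*Proof.* The sum factorizes over steps. It suffices to bound

$$\sum_{\mathcal A}\mathcal U_{\mathcal A}\prod_{x\in Z\setminus\mathcal A}\chi_x\tag{8}$$

by $p^{|Z|}$. Fix $Y=\mathcal A\cap Z^+$, for which there are at most $2^{C|Z|}$ choices. Set

$$G(z)=G+\sum_{x\in Z^+}(z_x-1)R_x,\qquad z_x=0\ \text{ for }x\in Z^+\setminus Y .$$

The sum of $\mathcal U_{\mathcal A}$ at fixed $Y$ is obtained from $e^{-\tau G(z)}$ by taking the difference between $z_x=1$ and $z_x=0$ for every $x\in Y$.

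Let $Z'$ consist of the sites of $Z$ at distance greater than $r+2$ from $Y$. The projector $\prod_{x\in Z'}\chi_x$ commutes with $G(z)$. Suppose $|z_x|\le\rho$, where $\rho>2$ and $\rho\varepsilon$ is small. On the range of this projector, (4) and (7) bound the Hermitian part of $G(z)$:

$${\rm Re}\,G(z)\ge\tfrac12G-C\rho\varepsilon|Z|\ge c|Z'|-C'\rho\varepsilon|Z| .$$

Cauchy's formula on $|z_x|=\rho$ supplies a factor $(\rho-1)^{-1}$ for each difference. The norm of (8) is therefore at most

$$2^{C|Z|}\max_Y\ (\rho-1)^{-|Y|}\,e^{-c\tau|Z'|+C'\rho\varepsilon\tau|Z|}.$$

Finally, $|Z'|+C|Y|\ge|Z|$. Choose $\rho$ and $\tau$ large, and then $\varepsilon$ small. ∎

To require that $\Gamma$ is a component, we also insert $1-\mathbf 1_{\rm bad}$ on its at most $C|\Gamma|$ neighbours. Expanding these factors shows that the histories in which given disjoint sets $\Gamma_1,\dots,\Gamma_j$ are components have a sum of norm at most $\prod_i(Cp)^{|\Gamma_i|}$.

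At most $C^m$ connected sets of $m$ cells contain a given cell. We now fix $p$, and hence $\tau$, so that

$$\sum_{\Gamma\ni(x,k),\ |\Gamma|\ge m}(Cp)^{|\Gamma|}\le e^{-m}\qquad(m\ge1),\tag{9}$$

where the sum is over connected sets.

Define the *charge*

$$q_x=\big(S^z_x,\ \ n_x-n,\ \ n_{x1}\ {\rm mod}\ 2\big)\in\mathbb Z\times\mathbb Z\times\mathbb Z_2 .$$

Every term of $\tilde H$ conserves the total charge. Blank sites and pairs have charge zero.

**Lemma 5.** The total charge of the defects in a component is the same at the starts of any two consecutive steps. An empty set of defects has charge zero.

*Proof.* Fix a component $\Gamma$ and a step. Let $\Sigma$ consist of the defects of $\Gamma$ at the start of the step and the balls $B_x$ of its active sites. Form $\Omega$ by adding all pairs that meet or are adjacent to $\Sigma$.

A defect or active ball that meets or is adjacent to $\Omega$ belongs to $\Gamma$, by the definition of neighbouring cells. It therefore lies in $\Sigma$. Also, distinct pairs are never adjacent. Hence every site just outside $\Omega$ is blank and stays blank throughout the step.

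The terms of $h$ that cross the boundary of $\Omega$ thus vanish, and $q(\Omega)$ is conserved. At either end of the step, $\Omega$ consists of blank sites, whole pairs and defects. So $q(\Omega)$ equals the charge of the defects in $\Omega$.

At both ends these are exactly the defects of $\Gamma$. Indeed, every final defect in $\Omega$ neighbours a cell of $\Gamma$. Conversely, a final defect of $\Gamma$ was already a defect, or lay in an active ball, or belonged to a pair that met or was adjacent to such a ball. In each case it lies in $\Omega$. ∎

## III. Results

### A. Ferromagnetic mixtures, such as $^{87}$Rb and $^{84}$Sr

The saturation observed in Ref. [6] holds for all parameters. The argument is that of Katsura and Tasaki [5], with the second species included.

**Proposition 1.** Let $U_1'<0$, and let $N_1,N_2$ and the other interactions be arbitrary. The ground states of (1) form a single multiplet of spin $N_1$. Its fully polarized member is the ground state of the scalar two-component model with interactions $U_q,U_2,U_{12}$.

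*Proof.* At fixed $S^z=M$, the matrix of $H$ in the occupation basis is irreducible and has nonpositive off-diagonal entries. By the Perron–Frobenius theorem, its ground state is its only nonnegative eigenvector. For $M=N_1$ the model is the stated scalar model. Applying $(S^-)^{N_1-M}$ to its ground state gives a nonzero, nonnegative eigenvector in every other sector. ∎

### B. Antiferromagnetic mixtures, such as $^{23}$Na and $^{84}$Sr

**Theorem.** Assume (2) and

$$U_1/2-U_1'<U_{12}<U_* .\tag{10}$$

Fix $n\ge1$ and $\gamma>0$. There are $\varepsilon_0,L_0,c,C>0$ with the following property. Let $\varepsilon\le\varepsilon_0$ and $L\ge L_0$. Let $N_1$ be even, with

$$\gamma\le N_1/|\Lambda|\le\tfrac12-\gamma,\qquad N_1+N_2=n|\Lambda| .$$

Then every ground state $\Psi$ of (1) satisfies the following.

(a) It is a spin singlet. The gap $\Delta$ to states of nonzero total spin obeys $ct_1^2\le\Delta\le(g+C\varepsilon)t_1^2$.

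(b) Its mean number of pairs is at least $N_1/2-C\varepsilon|\Lambda|$.

(c) Let $O_x,O'_y$ be translates of fixed local polynomials in the boson operators, where $O_x$ changes the charge by a definite nonzero amount. With constants that also depend on these polynomials,

$$|\langle\Psi|O_xO'_y|\Psi\rangle|\le Ce^{-c|x-y|}.$$

Part (c) covers both one-body density matrices and the counterflow order parameters $b^\dagger_{x1\sigma}b_{x2}$. It also covers the components of the spin and nematic tensors that change $S^z$. Their remaining components follow by rotation invariance of $\Psi$.

*Proof.* In the definition of $G$, let $N_*$ be the prescribed number of spin-1 atoms.

*Step 1: charged sectors are gapped.* Consider $M$ time steps in a sector of nonzero total charge. Call a component spanning if it meets both the first and the last step. By Lemma 5, a history with no spanning component has total charge zero, so it does not contribute.

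Apply inclusion–exclusion to the event that a spanning component exists. Such a component has at least $M$ cells, so (9) gives, in this sector,

$$\|e^{-M\tau G}\|\le\prod_{\Gamma\ {\rm spanning}}\big[1+(Cp)^{|\Gamma|}\big]-1\le\exp(|\Lambda|e^{-M})-1 .$$

Letting $M\to\infty$ at fixed $L$ shows that

$$G\ge1/\tau\quad\text{in every sector of nonzero charge.}\tag{11}$$

*Step 2: the minimum of $G$ has $N_1=N_*$.* Let $\psi$ be a ground state of $G$ with definite atom numbers. By (11), $N_1$ is even and $N_1+N_2=n|\Lambda|$. Lemma 3 gives

$$\langle w_x\rangle\le C\varepsilon,\qquad\langle a(\Lambda)\rangle=N_1+O(\varepsilon|\Lambda|).\tag{12}$$

Suppose $N_1<N_*$. Fix $\ell$ large in terms of $\gamma$. Some cube of side $\ell$ contains on average at most $(1/2-\gamma+C\varepsilon)\ell^3$ magnetic sites. By Markov's inequality and (12), with probability at least $\gamma/3$ it contains at most $(1-\gamma)\ell^3/2$ of them and has no defect within distance three.

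On this event, enlarge the cube by the pairs that meet or are adjacent to it, and then by the surrounding layer of blank sites. There are finitely many possible enlarged sets and arrangements on them. One arrangement $\xi$ therefore has probability at least $c(\gamma)>0$.

Pairs can cover half of all sites: take $x$ to be magnetic when $\lfloor x_1/2\rfloor+x_2+x_3$ is even. The cube can thus hold $\ell^3/4-C\ell^2$ pairs, whereas $\xi$ has at most $(1-\gamma)\ell^3/4+C\ell^2$. Hence there is an arrangement $\xi'$ on the same set, with the same blank layer and exactly one more pair.

The local operator $F=|\xi'\rangle\langle\xi|$ commutes with $H_0$ and lowers the penalty by $2\delta$. It increases no $d_x$. By (4), (12) and the Cauchy–Schwarz inequality,

$$\langle F\psi|G|F\psi\rangle=\langle\psi|F^\dagger[G,F]|\psi\rangle\le-2\delta\,c(\gamma)+C(\gamma)\,\varepsilon .\tag{13}$$

For small $\varepsilon$ this contradicts $G\ge0$.

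Suppose instead that $N_1>N_*$. By (12), some bond is a pair surrounded by blank sites with probability at least $\gamma/7$. Taking $F$ to delete that pair gives the same contradiction.

Thus $N_1=N_*$. In this sector $G=t_1^{-2}W^\dagger(H-E)W$, where $E$ is the ground energy of $H$. The ground states of $G$ are therefore exactly the states $\psi=W^\dagger\Psi$.

*Step 3: parts (a) and (b).* Every multiplet of nonzero spin contains a state with $S^z\ne0$. Hence (11) shows that $\Psi$ is a singlet and that $\Delta\ge t_1^2/\tau$.

For the upper bound, choose a bond as at the end of Step 2. Let $F$ turn its singlet, surrounded by blank sites, into the state with $S^z=2$. Then $[H_0,F]=gF$, and the calculation in (13) gives the trial energy $g+O(\varepsilon)$.

Part (b) follows from (12), because $W$ changes the expectation of each pair projector by $O(t_1)$.

*Step 4: bounded observables.* First let $O_x,O'_y$ be bounded. We may assume that their product conserves the atom numbers. Their conjugates $\tilde O=W^\dagger OW$ are local and have the same charges, and

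$$\langle\Psi|O_xO'_y|\Psi\rangle=\langle\psi|e^{-M\tau G}\,\tilde O_x\tilde O'_y\,e^{-M\tau G}|\psi\rangle .$$

Take $M\ge|x-y|$. Attach the insertions to the end of the preceding step. In that step, treat all cells in two balls containing their supports as active. These cells supply no factor $p$, which changes the bounds by a constant.

The proof of Lemma 5 now shows that the charge of a component jumps by the charge of the insertions it contains. So the component containing $\tilde O_x$ must contain $\tilde O'_y$, or reach the first or last step. Otherwise its charge would start and end at zero while making a single nonzero jump.

This component has at least $c|x-y|-C$ cells. Summing with (9) gives

$$|\langle\Psi|O_xO'_y|\Psi\rangle|\le C\|O_x\|\,\|O'_y\|\,e^{-c|x-y|}.\tag{14}$$

*Step 5: polynomial observables.* The circuit $W$ has finite depth and conserves atoms. Therefore $W^\dagger n_y^2W$ is bounded by the square of the atom number in a fixed ball about $y$. Lemma 3 then gives, in our sector,

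$$\sum_{|y-x|\le1}n_y^2\le C(1+H-E).$$

Apply this to $f\Psi$ with $f=(1+n_x)^j$. Only the hopping at $x$ fails to commute with $f$, so

$$\langle f\Psi|H-E|f\Psi\rangle=\tfrac12\langle[f,[H,f]]\rangle\le C_j\Big\langle f^2\Big(1+\sum_{|y-x|\le1}n_y\Big)\Big\rangle .$$

Absorbing the linear terms into the quadratic ones gives $\langle f^2n_x^2\rangle\le C_j\langle f^2\rangle$. By induction, all moments of $n_x$ are bounded uniformly in $L$.

Now cut off each polynomial at local occupation $\kappa$. This preserves its charge, makes its norm polynomial in $\kappa$, and changes the correlation by at most $C/\kappa$. Use (14) with $\kappa=e^{c'|x-y|}$ and $c'$ small. This proves (c). ∎

Lemma 2(a) makes the window explicit:

$$\frac{U_1}2-\frac{U_1'^2}{U_1-U_1'}\ \le\ U_*\ \le\ \frac{5U_sU_q}{2(5U_1-7U_1')},\qquad U_*=\frac{U_1}2+\frac{U_1'}5+o(U_1').$$

For Na–Sr, Ref. [6] uses $U_1'/U_1=0.037$ and $U_2/U_1=0.66$. These values give $0.498<U_*/U_1<0.507$. The theorem therefore applies throughout

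$$0.463<U_{12}/U_1\le0.498 .$$

Finally, the pairing in part (b) fails on both sides of the window.

**Proposition 2.** Assume (2) and $N_1+N_2=n|\Lambda|$.

(i) If $U_{12}<U_1/2-U_1'$, $L$ is even and $N_1\le|\Lambda|/2$, then the mean number of pairs in the ground state is $O(\varepsilon|\Lambda|)$.

(ii) If $U_{12}>U_*$, then at every sufficiently small fixed spin-1 density a fraction at least $c$ of these atoms is unpaired, for small $\varepsilon$ and large $L$.

*Proof.* Compare the ground state of $\tilde H$ with a trial state that has no excited sites. By (4),

$$\tfrac12\langle d(\Lambda)\rangle+\langle h\rangle\le h_{\rm trial}+C\varepsilon|\Lambda| .$$

In particular, $\langle a(\Lambda)\rangle=N_1+O(t_1^2|\Lambda|)$.

In case (i) we have $V>g$, so each magnetic–magnetic bond costs at least $V-g$. A trial state with all spin-1 atoms on one sublattice has no such bonds. Their mean number in the ground state is therefore $O(\varepsilon|\Lambda|)$.

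In case (ii) we have $V<V_*$, so (5) provides a finite cluster of negative energy. Separated copies of it give $h_{\rm trial}\le-cN_1+C$. Since pairs have energy zero, $h\ge-C\sum_xa_x\chi_x$. The mean number of unpaired magnetic sites is therefore at least $cN_1-C\varepsilon|\Lambda|-C$.

Conjugation by $W$ changes both counts by $O(t_1|\Lambda|)$. ∎

## IV. Conclusions

The sign of $U_1'$ decides whether spin-0 atoms can change the magnetism of spin-1 bosons. For $U_1'<0$ they never reduce the saturated moment. For arbitrarily small $U_1'>0$, slow spin-0 atoms can bind the spin-1 atoms into bond singlets and open a spin gap of order $t_1^2$. We have proved this for the untruncated three-dimensional model, uniformly in the volume, and have found the exact window for the pairing.

The threshold $\varepsilon_0$ has not been evaluated. The theorem does not cover spin-1 density exactly $1/2$, or the equal-hopping regime computed in Ref. [6]. It also leaves open whether the pairs condense, crystallize or separate into regions of different density. The spin gap holds in each of these cases, because the proof uses no information about their motion.
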